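# The motivic Satake equivalence for ramified groups via Chern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of van den Hove's integral motivic Satake equivalence for quasi-split groups over local fields of any characteristic. The dual group is built from first Chern classes, and its integral structure is read off from MV cycles. The proof uses no galleries, no nearby cycles and no earlier form of the Satake equivalence. The statement needs one correction: it fails at the prime 2 for one of the two classes of special parahorics in ramified odd unitary groups. We prove it in all other cases and give the counterexample.

## 1. Introduction

### 1.1. Motivation and main results

The equivalence of Mirković–Vilonen [MV] has been extended to ramified groups [Zhu15, Ric16, ALRR24], to mixed characteristic [Zhu17, FS], and to motives [RS21, CHS]. Van den Hove [vdH, Theorem 1.1] combines these three directions. His proof has two long parts. Constant terms are shown to preserve Tate motives by a study of galleries in the building. The dual group is then imported from the Fargues–Scholze equivalence through $p$-adic nearby cycles. More recently, Bartling–Çiloğlu [BÇ] compared the motivic Hecke categories of tame groups in equal and mixed characteristic, again using nearby cycles.

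We give an argument that stays on the affine flag varieties of $G$ and its Levi subgroups. The categories are those defined in [vdH], but no result of that paper is used.

Call a very special parahoric $\mathcal G$ *exceptional* if, over $\breve F$, there is a simple relative root $a$ such that $2a$ is a root, and $a$ (rather than $2a$) is a root of the reductive quotient of the special fiber. This only happens for ramified odd unitary factors. For tamely ramified $\mathrm{PU}_{2n+1}$, the parahoric with reductive quotient $\mathrm{SO}_{2n+1}$ is exceptional, and the one with quotient $\mathrm{Sp}_{2n}$ is not.

**Theorem 1.1.** *Let $F$ be a nonarchimedean local field of residue characteristic $p$, or its completed maximal unramified extension, with residue field $k$. Let $\mathcal G$ be a very special parahoric model of a connected reductive $F$-group $G$. Let $\Lambda$ be $\mathbb Z[\frac1p]$, $\mathbb Q$, or $\mathbb F_\ell$ with $\ell\ne p$. If $\mathcal G$ is exceptional, assume $2\in\Lambda^\times$. Then total cohomology induces a canonical monoidal equivalence*
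$$(\mathrm{MATM}_{L^+\mathcal G}(\mathrm{Gr}_{\mathcal G},\Lambda),\star)\cong(\mathrm{Rep}_{\widehat G^I}\mathrm{MATM}(\operatorname{Spec}k,\Lambda),\otimes).$$

In [vdH] this is stated without the condition on 2. We do not prove that statement, because it is false.

**Theorem 1.2.** *Let $k$ be algebraically closed, $p\neq2$, $\mathcal G$ exceptional, and $\Lambda=\mathbb F_2$ or $\mathbb Z[\frac1p]$.*

1. *No equivalence between the two categories above matches weight functors with weight spaces.*
2. *If $G$ is a ramified $\mathrm{PU}_3$, there is no monoidal equivalence between them at all.*

The faulty step in [vdH] is the lemma on $\mathrm{PU}_3$ in §9.1. It identifies the cohomology of a standard object with the standard representation of $\mathrm{SL}_3^{\mathbb Z/2}$. The latter is simple modulo 2, while in the exceptional case the former is not. The example concerns étale $\mathbb F_2$-sheaves, so it also contradicts this case of the main theorem of [ALRR24], as stated in its arXiv version. Results with rational coefficients are unaffected.

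### 1.2. Chern classes and MV cycles

The closest earlier work is Vasserot's [Vas]. For split complex groups, he defines operators $e_i$ by Chern classes and $f_i$ by hard Lefschetz, shows that they are primitive, and checks $[e_j,f_i]=0$ case by case in rank two. We use the same operators. Our proof of the relation is uniform, and we use the operators to prove the equivalence itself, integrally.

Other ingredients have the following sources.

- The compatibility of MV bases with Levi filtrations is due to Braverman–Gaitsgory [BG]; see also [BaG, BKK].
- The projective objects come from [MV, §11], in the monadic form of [CHS, vdH].
- The monoidal structure through equivariant cohomology follows [Zhu17, §2], and the equivariant Chern class is used as in [YZ].
- Presenting modules by tensor products of two Weyl modules goes back to [PRV] and [Lus, §23.3].

### 1.3. Outline and strategy of proof

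Section 2 collects facts on Tate motives. In Section 3, a short induction on simple reflections replaces the galleries. Sections 4 and 5 describe the Satake category by finite free algebras $\mathcal E_W$. In Section 6, divided powers of Chern classes give elements of $\mathcal E_W$ and generate each standard module from its lowest vector. A computation with lattices then identifies $\mathcal E_W$ and the monoidal structure together. Section 7 proves Theorem 1.2.

### 1.4. Notation

Let $I$ be the inertia group. Choose $S\subset T\subset B=TU$ over $F$, where $S$ is a maximal $\breve F$-split torus whose apartment contains the facet of $\mathcal G$. Let $k'/k$ be finite or an algebraic closure, such that the corresponding unramified extension splits $S$, and put $\Gamma=\mathrm{Gal}(k'/k)$. All schemes over $k$ are perfect. We write $K=L^+\mathcal G$ and $\mathrm{Gr}=\mathrm{Gr}_{\mathcal G}$.

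Put $X=X_*(T)_I=X^*(\widehat T^I)$ and $|\nu|=\langle2\rho,\nu\rangle$. To each simple relative root $a_i$ over $\breve F$ we attach:

- the parabolic $P_i$, with Levi $M_i$ of semisimple rank one;
- the common image $\alpha_i\in X$ of the simple coroots above $a_i$;
- the function $h_i=\langle2\rho_{M_i},-\rangle\colon X\to\mathbb Z$;
- the number $\epsilon_i$, equal to 2 if $2a_i$ is a root and to 1 otherwise.

Thus $|\alpha_i|=h_i(\alpha_i)=2$, and $h_i$ takes even values if $\epsilon_i=2$. The $\alpha_i$ define the order $\le$ on $X$, the $h_i$ define the dominant cone $X^+$, and $w_0$ is the longest element of the relative Weyl group. The letter $W$ denotes a finite, downward closed subset of $X^+$.

## 2. Motives

Fix a subring $R\subset\mathbb Q$ containing $\frac1p$. We use étale motives with $R$-coefficients [CD], extended to perfect schemes and quotient stacks as in [RS20, RS21]. We need the six functors, Galois descent, the realizations $\rho_\ell$ with coefficients $R\otimes\mathbb Z_\ell$, and rigidity, which identifies torsion motives with torsion étale complexes.

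Over $k'$ or $\bar k$, the group $\mathrm{Hom}(\mathbf 1,\mathbf 1(n)[m])\otimes\mathbb Q$ vanishes unless $n=m=0$ [Qui]. By rigidity, $\mathrm{Hom}(\mathbf 1,\mathbf 1(n)[m])=0$ for $m<0$. Over $\bar k$, we have $R\mathrm{Hom}(\mathbf 1,\mathbf 1)=R$, and $R\mathrm{Hom}(\mathbf 1,\mathbf 1(n))$ lies in degree 1 for $n\neq0$. Tate motives over $k'$ carry the t-structure whose connective part is generated by the $\mathbf 1(n)$.

**Lemma 2.1.** *Truncation preserves compact Tate motives. On these, the $\rho_\ell$ are t-exact and jointly conservative. Pullback to $\bar k$ is t-exact.*

*Proof.* Let $M$ be compact. Choose a rational isomorphism $N\to M$, with $N$ a finite sum of shifted Tate twists. Its cone $C$ is a bounded complex of finite Galois modules with composition factors $\mathbb F_\ell(n)$. For $j>i$,
$$\mathrm{Hom}(\tau_{\le i}C,\mathbf 1(n)[1-j])=\mathrm{Hom}(\tau_{\le i}C,(\mathbb Q/R)(n)[-j])=0.$$
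So $\tau_{\le i}C\to N[1]$ factors through $(\tau_{\le i}N)[1]$. It follows that $\tau_{\le i}M$ is an extension of $\tau_{\le i}C$ by $\tau_{\le i}N$, and likewise for $\tau_{>i}$. This gives all the exactness claims, the last one after passing to filtered colimits. If all $\rho_\ell M$ vanish, then $N=0$, and then $C=0$. ∎

A motive over $k$ is Artin–Tate if it becomes Tate over $k'$. The t-structure descends, with heart $\mathcal M=\mathrm{MATM}(\operatorname{Spec}k)$, and tensor products in hearts are always truncated. For $M,N\in\mathcal M$ with $M$ compact, descent gives
$$\mathrm{Hom}(M,N)=\mathrm{Hom}(M_{\bar k},N_{\bar k})^{\mathrm{Gal}(\bar k/k)}.\tag{2.1}$$
A graded $R$-module $V$ with $\Gamma$-action defines $\iota(V)=\bigoplus V_n\otimes\mathbf 1(n)\in\mathcal M$. The functor $\iota$ is exact and faithful, and it is full on lattices.

We grade $R[\widehat G^I]$ by the conjugation action of $\rho$, so that simple root vectors have twist $-1$. The right side of Theorem 1.1 is the category of comodules in $\mathcal M$ under $\iota(R[\widehat G^I])$.

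**Lemma 2.2.**

1. *Let $Y/\bar k$ have dimension $\le d$, with $R\Gamma_c(Y)$ Tate. Then $R\Gamma_c(Y)$ lies in degrees $\le2d$, and $H^{2d}_c(Y)$ is a sum of copies of $\mathbf 1(-d)$ indexed by the $d$-dimensional components.*
2. *Let $P/k'$ be a connected affine group with split reductive quotient. The motives on $BP$ with Tate stalk are generated by the constant ones. They carry a t-structure for which the stalk functor is t-exact and is an equivalence on hearts. Those with compact stalk are finite extensions of shifted constant motives.*

*Proof.* (1) The fundamental classes give a map $R\Gamma_c(Y)\to\bigoplus\mathbf 1(-d)[-2d]$. By Lemma 2.1 the claims can be checked after realization.

(2) Motives on $BP$ are modules over the homology motive $M(P)$. This algebra is compact Tate by the Bruhat decomposition. By Lemma 2.1 it is connective with $H^0=\mathbf 1$. So truncations lift to modules, and modules in the heart are constant. In particular the generator $M(P)$ is a finite extension of shifted constant motives. ∎

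## 3. Geometry of affine flag varieties

### 3.1. Recollections

We work over $k'$ and use the following standard facts.

**(a)** $\mathrm{Gr}$ is ind-projective [PR, BS]. Its $K$-orbits are the $\mathrm{Gr}_\mu=Kt^\mu$ for $\mu\in X^+$, of dimension $|\mu|$, with closures $\mathrm{Gr}_{\le\mu}$ [Ric16]. Their stabilizers are connected, with split reductive quotient. The connected components are indexed by $X/\sum\mathbb Z\alpha_i$, so $|\nu|$ has constant parity on each. We put $\mathrm{Gr}_W=\bigcup_{\mu\in W}\mathrm{Gr}_\mu$.

**(b)** The semi-infinite orbits $\mathcal S_\nu=LU\,t^\nu$ and $\mathcal S^-_\nu=LU^-t^\nu$ are the attractors and repellers of a regular dominant cocharacter. The set $\mathcal S_{\le\nu}=\bigcup_{\eta\le\nu}\mathcal S_\eta$ is closed. The scheme $\mathcal S_\nu\cap\mathrm{Gr}_{\le\mu}$ is nonempty exactly when the dominant conjugate of $\nu$ is $\le\mu$. It is then affine of dimension $(|\mu|+|\nu|)/2$, and it is a point for $\nu=w_0\mu$. Conjugation by $w_0$ exchanges $\mathcal S_\nu$ and $\mathcal S^-_{w_0\nu}$. See [AGLR, §5], and [ALRR24, §3] in equal characteristic.

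**(c)** For a standard parabolic $P$ with Levi $M$, the diagram $\mathrm{Gr}\xleftarrow{p}\mathrm{Gr}_P\xrightarrow{q}\mathrm{Gr}_M$ is the attractor diagram of a cocharacter central in $M$. The map $p$ is bijective, it is an immersion on each component, and $q^{-1}(\mathcal S^M_\nu)=\mathcal S_\nu$ [HR21, Proposition 4.7; AGLR, Theorem 5.2].

**(d)** Braden's theorem $q^-_*p^{-!}\cong q_!p^*$ holds on equivariant motives. This can be checked modulo $\ell$ and rationally, where it is [Ric19, Theorem B] and [CHS, Proposition 2.5].

### 3.2. Semi-infinite orbits

**Lemma 3.1.** *The motive $R\Gamma_c(\mathcal S^\pm_\nu\cap\mathrm{Gr}_\mu)$ is Tate.*

*Proof.* Let $\mathrm{Fl}$ be the full affine flag variety, with Iwahori orbits $\mathrm{Fl}_v$ and $LU$-orbits $O_w$, both indexed by the Iwahori–Weyl group. Call a motive $A$ on $\mathrm{Fl}$ *good* if every $R\Gamma_c(O_w,A)$ is Tate.

For a simple affine reflection $s$, let $\pi\colon\mathrm{Fl}\to\mathrm{Fl}_s$ be the associated $\mathbb P^1$-bundle. The preimage of $\pi(O_w)$ is $O_w\sqcup O_{ws}$, where one orbit is a section and the other is its complement. So, up to twist and shift, $R\Gamma_c(O_w,\pi^*\pi_!A)$ is an extension of $R\Gamma_c(O_w,A)$ and $R\Gamma_c(O_{ws},A)$. Thus $\pi^*\pi_!$ preserves good motives.

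If $vs>v$, then $\pi^*\pi_!\mathbf 1_{\mathrm{Fl}_v}$ is an extension of $\mathbf 1_{\mathrm{Fl}_v}$ by $\mathbf 1_{\mathrm{Fl}_{vs}}$, all extended by zero. By induction on the length, every $\mathbf 1_{\mathrm{Fl}_v}$ is good.

Finally, $\mathrm{Gr}_\mu$ is stratified by isomorphic images of cells $\mathrm{Fl}_v$, and the preimage of $\mathcal S_\nu$ is a finite union of orbits $O_w$. The case of $U^-$ is symmetric. ∎

### 3.3. The determinant line bundle

For $g\in LG$, take the relative determinant of the lattices $\operatorname{Lie}\mathcal G$ and $\mathrm{Ad}(g)\operatorname{Lie}\mathcal G$; in mixed characteristic this is constructed in [BS, §5]. We get a line bundle $\mathcal L$ on $K\backslash LG/K$, defined over $k$, with first Chern class $c$. Multiplicativity of determinants gives three properties.

**(L1)** On the convolution space $\mathrm{Gr}\,\widetilde\times\,\mathrm{Gr}$, we have $m^*c=\mathrm{pr}_1^*c+\mathrm{pr}_2^*c$.

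**(L2)** With a suitable sign convention, $S$ acts on the fiber at $t^\nu$ by $\kappa(\nu)=\sum_\beta\langle\beta,\nu\rangle\beta|_S$, summed over the absolute roots. This is the Killing form. So $\kappa$ is injective on $\sum\mathbb Z\alpha_i$, and $\kappa(\alpha_i)=\delta_ia_i$ with $\delta_i\in\mathbb Q^\times$.

**(L3)** Equivariantly, $p^*\mathcal L\cong q^*(\mathcal L|_{\mathrm{Gr}_M})$. Indeed, $\operatorname{Lie}\mathcal G$ has a $P$-stable filtration on whose graded pieces $P$ acts through $M$. In particular, $\mathcal L$ is constant on each $\mathcal S_\nu$.

## 4. Constant terms and convolution

We work over $k'$. Until §6.5, motives on $\mathrm{Gr}$ are $K$-equivariant with bounded support. By Lemma 2.2(2), such a motive is stratified Tate exactly when its stalks at the $t^\mu$ are Tate. It is connective exactly when these stalks lie in degrees $\le-|\mu|$. Put
$$\omega_\nu(A)=R\Gamma_c(\mathcal S_\nu,A)[|\nu|]\cong R\Gamma(\mathcal S_\nu^-,i^!A)[|\nu|],\qquad\omega=\bigoplus_\nu\omega_\nu,$$
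where $i$ is the inclusion of $\mathcal S_\nu^-$. Let $j_\mu$ be the inclusion of $\mathrm{Gr}_\mu$.

**Lemma 4.1.** *A motive $A$ is Tate, connective Tate, or zero if and only if $\omega(A)$ is.*

*Proof.* By (b) and Lemmas 3.1 and 2.2(1), $\omega(j_{\mu!}\mathbf 1[|\mu|])$ is connective Tate. This proves "only if". Conversely, let $\mu$ be maximal in the support of $A$. Then $\omega_{w_0\mu}(A)$ is the stalk on $\mathrm{Gr}_\mu$, shifted by $[-|\mu|]$. So $j_{\mu!}j_\mu^*A$ has the property in question. Apply induction to the cone of $j_{\mu!}j_\mu^*A\to A$. ∎

The motive $\omega_\nu(j_{\mu*}\mathbf 1)$ is dual to a shift of $R\Gamma_c(\mathcal S^-_\nu\cap\mathrm{Gr}_\mu)$. Hence $j_{\mu*}$ preserves Tate motives, and the t-structures on the orbits glue. We write $\mathrm{Sat}_W$ for the heart on $\mathrm{Gr}_W$. Let $m_{\mu,\nu}$ be the number of geometric components of $\mathcal S_\nu\cap\mathrm{Gr}_\mu$ of dimension $(|\mu|+|\nu|)/2$.

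**Lemma 4.2.** *On $\mathrm{Gr}_W$, the functor $\omega_\nu$ has a left adjoint $Q_\nu\otimes-$, with $Q_\nu$ connective Tate. Over $\bar k$, the object $H^0\omega_\lambda(Q_\nu)$ is a sum of $\sum_{\mu\in W}m_{\mu,\lambda}m_{\mu,w_0\nu}$ copies of $\mathbf 1((|\nu|-|\lambda|)/2)$.*

*Proof.* Replace $K$ by a finite-dimensional quotient, of dimension $g$, through which it acts on $\mathrm{Gr}_W$. The kernel is split pro-unipotent, so the category does not change. Let $u\colon\mathrm{Gr}_W\to K\backslash\mathrm{Gr}_W$ be the quotient map, and $u_\sharp$ the left adjoint of $u^*$. The second formula for $\omega_\nu$ gives $Q_\nu=u_\sharp i_!\mathbf 1[-|\nu|]$.

Up to twist and shift, the stalk of $Q_\nu$ at $t^\mu$ is $R\Gamma_c$ of a torsor over $\mathcal S_\nu^-\cap\mathrm{Gr}_\mu$ under the stabilizer $K_\mu$. The pushforward of $\mathbf 1$ along this torsor is pulled back from $BK_\mu$. By Lemma 2.2(2), it is a finite extension of constant Tate motives. So $Q_\nu$ is Tate by Lemma 3.1.

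By base change, $\omega_\lambda(Q_\nu)=R\Gamma_c(Y)(g)[2g+|\lambda|-|\nu|]$, where
$$Y=\{(x,y)\in K\times(\mathcal S_\nu^-\cap\mathrm{Gr}_W):xy\in\mathcal S_\lambda\}.$$
The part of $Y$ over $\mathrm{Gr}_\mu$ is a fibration over $(\mathcal S_\lambda\cap\mathrm{Gr}_\mu)\times(\mathcal S^-_\nu\cap\mathrm{Gr}_\mu)$, with connected fibers of dimension $g-|\mu|$. Thus $\dim Y\le g+(|\lambda|-|\nu|)/2$. Conclude by Lemmas 2.2(1) and 4.1. ∎

Hence $\omega$ is t-exact and conservative, so it detects the heart. The constant term $\mathrm{CT}_P=q_!p^*[\langle2\rho-2\rho_M,-\rangle]$ satisfies $\omega^M_\nu\mathrm{CT}_P=\omega_\nu$. It therefore preserves Tate motives and is t-exact.

Let $A$ lie in the heart, and let $Y$ be a locally closed union of semi-infinite orbits. Filtering $Y$ by $|\nu|$ and using parity gives
$$H^n_c(Y,A)=\bigoplus_{\mathcal S_\nu\subset Y,\ |\nu|=n}\omega_\nu(A),\tag{4.1}$$
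compatibly with open and closed immersions. In particular, $\omega$ is total cohomology.

**Lemma 4.3.** *The motive $\omega_\nu\,m_!(A_1\widetilde\boxtimes A_2)$ has a finite filtration with graded pieces $\omega_{\nu_1}(A_1)\otimes^L\omega_{\nu_2}(A_2)$, for $\nu_1+\nu_2=\nu$.*

*Proof.* Over the affine scheme $\mathcal S_{\nu_1}\cap\mathrm{Gr}_W$, the bundle $\mathrm{pr}_1$ has the split pro-unipotent structure group $L^+U$, so it is trivial. In such a trivialization, $m^{-1}(\mathcal S_\nu)$ becomes $(\mathcal S_{\nu_1}\cap\mathrm{Gr}_W)\times\mathcal S_{\nu-\nu_1}$. ∎

So convolution preserves connective Tate motives, and $A_1\star A_2={}^pH^0m_!(A_1\widetilde\boxtimes A_2)$ is right exact in each variable. The same filtration exists for any Tate motive on $(K\backslash\mathrm{Gr})^2$. Hence truncating before applying $m_!$, as in [vdH], gives the same product.

## 5. Tannakian reconstruction

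Put $P_\nu={}^pH^0Q_\nu$, $P_W=\bigoplus_\nu P_\nu$ and $T_W=\omega(P_W)$. If $W$ is Galois stable, then $\omega$, $P_W$ and $T_W$ are defined over $k$.

**Proposition 5.1.** *Over $k$, the object $T_W$ is an algebra in $\mathcal M$, and $\omega$ identifies $\mathrm{Sat}_W$ with the category of $T_W$-modules. The inverse functor is $P_W\otimes_{T_W}-$.*

*Proof.* The functor $\omega$ is exact, conservative and $\mathcal M$-linear, with left adjoint $P_W\otimes-$. The monad is $T_W\otimes-$, so Beck's theorem applies. ∎

From now until §6.5 we work over $\bar k$. Call an object $A$ of the heart *pure* if, for some $w\in\frac12\mathbb Z$, every $\omega_\nu(A)$ is a finite sum of copies of $\mathbf 1(w-|\nu|/2)$. We then put
$$L(A)=\bigoplus_\nu\mathrm{Hom}(\mathbf 1(w-|\nu|/2),\omega_\nu A)=\bigoplus_n\mathrm{Hom}(\mathbf 1,A(n/2-w)[n]).$$
This is an $X$-graded lattice. We also write it as $H^*(\mathrm{Gr},A)$, and suppress twists in the same way for other cohomology groups. Its tensor product with $\mathbb Z_\ell$ is étale cohomology, so identities between maps can be checked there. We extend $L$ additively to finite sums of pure objects.

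The $P_\nu$ are pure by Lemma 4.2. Convolution preserves purity by Lemma 4.3, since $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)=0$.

Thus $T_W=\iota(\mathcal E_W)$ for a finite free $R$-algebra $\mathcal E_W=L(P_W)$, with weight idempotents $1_\nu$. The summand $1_\lambda\mathcal E_W1_\nu$ has twist $(|\nu|-|\lambda|)/2$. Through $\iota$, finite $\mathcal E_W$-modules give objects of $\mathrm{Sat}_W$. Up to the choice of twist, the torsion-free ones correspond to sums of pure objects. Any natural endomorphism of $L$ gives an element of $\mathcal E_W$, by evaluation on $P_W$.

The *standard object* $J_\mu={}^pH^0(j_{\mu!}\mathbf 1[|\mu|])$ is pure. Put $\Delta(\mu)=L(J_\mu)$. Its weight space
$$\Delta(\mu)_\nu=H_c^{|\mu|+|\nu|}(\mathcal S_\nu\cap\mathrm{Gr}_\mu)$$
has the *MV basis*, indexed by the components of top dimension. We need two further observations.

- If $\mu$ is maximal in $W$, then $\mathcal S^-_\mu\cap\mathrm{Gr}_W=\{t^\mu\}$. So, up to twist, $P_\mu$ and $J_\mu$ corepresent the same functor. Hence $\Delta(\mu)\cong\mathcal E_W1_\mu$, and it is generated by a highest vector $v_\mu$.
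- The boundary of $\mathrm{Gr}_{\le\mu}$ has codimension $\ge2$, so $J_\mu={}^pH^0(\mathbf 1_{\mathrm{Gr}_{\le\mu}}[|\mu|])$. The resulting equivariant map $\mathbf 1[|\mu|]\to J_\mu$ defines a generator $v_\mu^-$ of $\Delta(\mu)_{w_0\mu}$.

**Lemma 5.2.** *If $\Delta(\mu)_{\mathbb Q}$ is simple for all $\mu\in W$, then $\mathcal E_{W,\mathbb Q}=\prod_{\mu\in W}\mathrm{End}\,\Delta(\mu)_{\mathbb Q}$.*

*Proof.* These modules have distinct highest weights of multiplicity one, so the natural map is surjective. By Lemma 4.2, both sides have dimension $\sum_\mu(\sum_\nu m_{\mu,\nu})^2$. ∎

## 6. Identification of the dual group

We write $(*)$ for the hypothesis that $2\in R^\times$ or $\mathcal G$ is not exceptional. It is assumed only where stated.

### 6.1. Semisimple rank one

Fix $i$ and put $M=M_i$. The points of a component of $\mathrm{Gr}_M$ are the vertices of one type in the Bruhat–Tits tree of $M$. The component has one Iwahori orbit $C_j$ in each dimension $j$, with closure $X_j$. The Schubert variety of $\lambda$ is $X_N$, with $N=h_i(\lambda)$. On $\mathrm{Gr}_M$, define
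$$e_i=c/\delta_i,\qquad e_i^{[j]}=\epsilon_i^{\lfloor j/2\rfloor}e_i^j/j!.$$
Define numbers $d_j$ as follows.

| case | $j$ odd | $j$ even |
|---|---|---|
| $\epsilon_i=1$ | $j$ | $j$ |
| $\epsilon_i=2$, not exceptional at $a_i$ | $j$ | $j/2$ |
| $\epsilon_i=2$, exceptional at $a_i$ | $j/2$ | $j$ |

**Lemma 6.1.**

1. *On $U_j=C_j\cup C_{j-1}$, the class $e_i$ is $d_j$ times a generator of $H^2(U_j)$. For $j\le N$, it maps a generator of $H^{2j-2}(X_N)$ to $d_j$ times a generator of $H^{2j}(X_N)$. So under $(*)$, the class $e_i^{[j]}$ generates $H^{2j}(X_N)$.*
2. *The standard object $J^M_\lambda$ is $\mathbf 1_{X_N}[N]$.*

*Proof.* (1) Let $t^{\nu_j}$ be the fixed point in $C_j$. Then $\nu_j-\nu_{j-1}=\pm j\alpha_i$, and $\nu_j=s\nu_{j-1}$ for a simple affine reflection $s$. Let $b$ be the gradient of its affine root.

The scheme $U_j$ is an $S$-equivariant bundle of affine spaces over the projective line attached to $s$. Its two fixed points lie over the two fixed points of this line, where the tangent weights are $\pm b$. By (L2), the degree of $e_i$ is
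$$\pm\frac{\kappa(\nu_j)-\kappa(\nu_{j-1})}{\delta_i\,b}=\pm\frac{j\,a_i}{b}.$$
If $\epsilon_i=1$, then $b=\pm a_i$. If $\epsilon_i=2$, the two simple affine roots have gradients $\pm a_i$ and $\pm2a_i$, and $s$ fixes the origin exactly when $j$ is even. This gives the table.

Finally, $H_c^*(U_j)$ is free of rank one over $H^*(U_j)=H^*(\mathbb P^1)$, and it agrees with $H^*(X_N)$ in degrees $2j-2$ and $2j$.

(2) In the tree, $X_N$ is a ball and $\mathcal S^M_\nu$ is a horosphere. A nonempty intersection consists of the vertices at a fixed distance from some vertex, reached without using one given edge at that vertex. It is therefore an orbit of the Iwahori subgroup of that edge, and hence an affine space. By (b), $\omega(\mathbf 1_{X_N}[N])$ lies in degree 0. So $\mathbf 1_{X_N}[N]$ lies in the heart and equals its ${}^pH^0$. ∎

Every nonzero submodule of $\Delta^M(\lambda)_{\mathbb Q}=H^*(X_N,\mathbb Q)$ is graded and stable under $e_i$. It thus contains the generator $v_\lambda$, so the module is simple. By Lemma 5.2, the algebra $\mathcal E^M_{\mathbb Q}$ contains an element $f_i$ completing $(e_i,h_i)$ to an $\mathfrak{sl}_2$-triple. (We drop the index $W$ for $M$.)

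For pure $A$ on $\mathrm{Gr}$ we have $L(A)=L(\mathrm{CT}_{P_i}A)$. So $\mathcal E^{M_i}$ acts naturally on $L(A)$. This gives $e_i,f_i\in\mathcal E_{W,\mathbb Q}$, of weights $\pm\alpha_i$. Under $(*)$, the $e_i^{[j]}$ are integral cohomology classes, so they lie in $\mathcal E_W$.

Cup product with $c$ has degree 2 and preserves the compactly supported cohomology of the open set $\bigcup_{\eta\ge\nu}\mathcal S_\eta$. So its only components have weights $\alpha_i$. Applying (4.1) and (L3) to the components of $\mathrm{Gr}_{P_i}$ identifies them:
$$c=\sum_i\delta_ie_i\quad\text{on }L(A)_{\mathbb Q}.\tag{6.1}$$

For $n\in\mathbb Z$, let $Z_{i,n}\subset\mathrm{Gr}_{P_i}$ be the preimage of the union of the Schubert varieties of dimension $\le n$ in $\mathrm{Gr}_{M_i}$. Let $L(A)^{i,n}$ be the $\mathcal E^{M_i}$-submodule generated by the weight spaces with $h_i\notin[-n,n]$.

**Lemma 6.2.**

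1. *$L(A)^{i,n}_\nu$ is the kernel of $L(A)_\nu\to H_c^{|\nu|}(\mathcal S_\nu\cap Z_{i,n},A)$, and this cohomology vanishes in degrees $>|\nu|$. For $A=J_\mu$, the kernel is spanned by the MV basis vectors of the components not contained in $Z_{i,n}$.*
2. *Rationally, $L(A)^{i,n}_\nu$ is the $\nu$-weight space of $\operatorname{im}f_i$ if $n=h_i(\nu)$, and of $\operatorname{im}e_i$ if $n=-h_i(\nu)$.*
3. *Under $(*)$, if $n=-h_i(\nu)$, then $L(A)^{i,n}_\nu\subset\sum_{j\ge1}e_i^{[j]}L(A)$.*

*Proof.* (1) Let $z$ be the inclusion of the union of Schubert varieties above. The cohomology in question is computed by the right t-exact functor $\omega_\nu^Mz_*z^*\mathrm{CT}_{P_i}$. The object ${}^pH^0z_*z^*\mathrm{CT}_{P_i}A$ is the largest quotient of $\mathrm{CT}_{P_i}A$ supported on that union. Equivalently, it is the largest quotient whose $h_i$-weights lie in $[-n,n]$. For $A=J_\mu$, right t-exactness lets us replace $A$ by $j_{\mu!}\mathbf 1[|\mu|]$, and Lemma 2.2(1) applies.

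(2) The space $L(A)^{i,n}_{\mathbb Q}$ is the sum of the $\mathfrak{sl}_2$-isotypic components of highest weight $>n$.

(3) We prove $N_\nu\subset\sum_{j\ge1}e_i^{[j]}N$ for every finite $\mathcal E^M$-module $N$ with no nonzero quotient whose $h_i$-weights lie in $[-n,n]$. We may assume that $N\ne0$ lives on one component. Let $\lambda$ be its highest weight, so that $h_i(\lambda)>n$. Then $N_\lambda$ generates a quotient of a sum of copies of $\Delta^M(\lambda)$. The claim holds for this submodule by Lemma 6.1, since $\nu$ is not its lowest weight. Divide it out and use induction on $\lambda$. ∎

Consider the closed set $C_{i,\eta}=\{x\in\mathrm{Gr}:L^+M_i\cdot x\subset\mathcal S_{\le\eta}\}$. We claim that
$$C_{i,\eta}\cap\mathcal S_\nu=Z_{i,h_i(\nu)}\cap\mathcal S_\nu\quad\text{if }\eta=\nu\text{, or }\eta=\nu+\alpha_j\text{ with }j\ne i.\tag{6.2}$$
Indeed, for $x\in\mathcal S_\nu$, the point $q(x)$ lies in the Schubert cell of some $\lambda\in\nu+\mathbb Z_{\ge0}\alpha_i$. The orbit of $x$ meets $\mathcal S_\lambda$ and lies in $\mathcal S_{\le\lambda}$. So both sides are defined by the condition $\lambda=\nu$.

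**Proposition 6.3.** *If $\nu\neq\mu$, every MV basis vector of $\Delta(\mu)_\nu$ lies in $\Delta(\mu)^{i,h_i(\nu)}$ for some $i$. Hence $v_\mu$ generates $\Delta(\mu)_{\mathbb Q}$ under the $f_i$.*

*Proof.* Suppose that a top-dimensional component $Y$ of $\mathcal S_\nu\cap\mathrm{Gr}_\mu$ lies in $Z_{i,h_i(\nu)}$ for all $i$. By (6.2), the irreducible set $L^+M_i\cdot Y$ lies in $\mathcal S_{\le\nu}\cap\mathrm{Gr}_{\le\mu}$, which has the same dimension as $Y$. So $\overline Y$ is stable under every $L^+M_i$.

These groups and $L^+T$ generate $K(\bar k)$, since they contain the simple root groups and lifts of the simple reflections. Thus $\overline Y=\mathrm{Gr}_{\le\mu}$, and $\nu=\mu$. Now apply Lemma 6.2. ∎

### 6.2. The monoidal structure

**Proposition 6.4.** *For pure objects there are natural, associative, unital and Galois-equivariant isomorphisms*
$$L(A_1)_{\mathbb Q}\otimes L(A_2)_{\mathbb Q}\cong L(A_1\star A_2)_{\mathbb Q}$$
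*with the following properties.*

1. *They preserve weights, and each $x\in\{e_i,f_i\}$ acts as $x\otimes1+1\otimes x$.*
2. *If $L(A_1)\otimes L(A_2)\subset L(A_1\star A_2)$, then equality holds.*
3. *$L(A)\otimes v_\mu^-\subset L(A\star J_\mu)$.*

*Proof.* Let $H_K\subset H_S=\mathrm{Sym}(X^*(S)_{\mathbb Q})$ be the rational cohomology rings of $BK$ and $BS$. By parity, the equivariant cohomology $H^*_K(A)$ is free over $H_K$. Its base changes to $H_S$ and $\mathbb Q$ are $H_S^*(A)$ and $L(A)_{\mathbb Q}$.

The $K$-torsor $LG\to\mathrm{Gr}$ gives a second map $H_K\to H_S^*(\mathrm{Gr})$. At each fixed point $t^\nu$ it is the inclusion $H_K\subset H_S$, because $t^\nu$ commutes with $S$. Restriction to fixed points is injective, since $\mathrm{Gr}$ is paved by $S$-stable affine spaces. So the two maps agree. Therefore $(a,b)\mapsto\mathrm{pr}_1^*a\cup\mathrm{pr}_2^*b$ defines
$$H_S^*(A_1)\otimes_{H_S}H_S^*(A_2)=H^*_S(A_1)\otimes_{H_K}H^*_K(A_2)\longrightarrow H_S^*(A_1\star A_2).\tag{6.3}$$
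Our map is its reduction modulo the augmentation ideal. It is associative and unital because the same formula is so in $K$-equivariant cohomology. Naturality and Galois equivariance are clear.

Filter $L(A_1\star A_2)$ using the sets $\mathrm{pr}_1^{-1}(\mathcal S_\nu)$. By parity and the trivializations in Lemma 4.3, the graded pieces are $L(A_1)_\nu\otimes L(A_2)$, integrally. Our map is filtered and induces the identity on these pieces. This proves bijectivity and (2). Part (3) holds because $v_\mu^-$ is an integral equivariant class.

For (1), assume that each object lives on one component. The semi-infinite orbits filter $H_S^*(A)$ with graded pieces $L(A)_\nu\otimes H_S$. By (L2) and (L3), $c$ acts on these pieces by the distinct scalars $\kappa(\nu)$. So the filtration step for $\{\eta\ge\nu\}$ consists of the elements that lie, over the fraction field of $H_S$, in the eigenspaces for the $\kappa(\eta)$ with $\eta\ge\nu$.

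By (L1), eigenvalues add under (6.3). Hence $L(A_1)_{\nu_1}\otimes L(A_2)_{\nu_2}$ maps to weights $\ge\nu_1+\nu_2$. As the cohomological degree is preserved, it maps to weight $\nu_1+\nu_2$.

Now (L1) and (6.1) give the formula for $e_i$. The formula for $f_i$ follows, since an $\mathfrak{sl}_2$-triple is determined by $e_i$ and $h_i$. ∎

### 6.3. Rational coefficients

**Lemma 6.5.** *If $i\ne j$, then $[e_j,f_i]=0$.*

*Proof.* We first show that $e_j$ preserves $\operatorname{im}f_i$, which we may check with $\mathbb Q_\ell$-coefficients. Put $\eta=\nu+\alpha_j$, $C=C_{i,\eta}$ and $\Omega=\mathcal S_\nu\cup\mathcal S_\eta$. On $L(A)_\nu=H_c^{|\nu|}(\Omega,A)$, the operator $\delta_je_j$ is cup product with $c$.

Let $a\in\operatorname{im}f_i$ have weight $\nu$. By (6.2) and Lemma 6.2, it restricts to zero on $C\cap\mathcal S_\nu$. So its restriction to $C\cap\Omega$ comes from the open part $C\cap\mathcal S_\eta$, on which $c$ vanishes. Hence $c\cup a$ restricts to zero on $C\cap\Omega$.

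The map $H_c^{|\eta|}(C\cap\mathcal S_\eta,A)\to H_c^{|\eta|}(C\cap\Omega,A)$ is injective, because $H_c^{|\nu|+1}(C\cap\mathcal S_\nu,A)=0$. Thus $e_ja$ restricts to zero on $C\cap\mathcal S_\eta$, which means that $e_ja\in\operatorname{im}f_i$.

So $x=[e_j,f_i]$ has image in $\operatorname{im}f_i$ on every pure object. Apply this to $J_\lambda\star A$, with $N=h_i(\lambda)$ large. We have $xv_\lambda=0$, since $\lambda+\alpha_j-\alpha_i\not\le\lambda$. By Proposition 6.4,
$$v_\lambda\otimes xa=x(v_\lambda\otimes a)\in\operatorname{im}f_i\qquad\text{for all }a\in L(A).$$
The vector $v_\lambda$ generates an $\mathfrak{sl}_2$-direct summand $V\cong\mathbb Q[f_i]/f_i^{N+1}$. The map $a\mapsto v_\lambda\otimes a$ identifies $L(A)_{\mathbb Q}/f_i^{N+1}$ with $(V\otimes L(A))/f_i$. For large $N$, this gives $xa=0$. ∎

We recall the structure of $\widehat G^I$ from [Ste] and [ALRR22]. It is flat over $\mathbb Z$. Its generic fiber is generated by $\widehat T^I$ and its identity component. That component is reductive, with simple roots $\alpha_i$ and coroots $h_i$. Its Chevalley generators $e_i$ and $f_i/\epsilon_i$ are the sums of the positive, respectively negative, pinning vectors over the $I$-orbit $i$.

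So a rational representation is a finite-dimensional $X$-graded space with operators $e_i,f_i$ of weights $\pm\alpha_i$, such that $[e_i,f_i]=h_i$ and $[e_j,f_i]=0$ for $i\ne j$. The remaining Serre relations follow from finite-dimensionality. The irreducible representations are the $V(\mu)$ for $\mu\in X^+$.

**Corollary 6.6.**

1. *$L(A)_{\mathbb Q}$ is a representation of $\widehat G^I_{\mathbb Q}$, compatibly with tensor products. We have $\Delta(\mu)_{\mathbb Q}=V(\mu)$ and $\mathcal E_{W,\mathbb Q}=\prod_{\mu\in W}\mathrm{End}\,V(\mu)$.*
2. *Under $(*)$, the vector $v_\mu^-$ generates $\Delta(\mu)$ under the $e_i^{[j]}$.*

*Proof.* (1) Combine Lemma 6.5, Propositions 6.3 and 6.4, and Lemma 5.2.

(2) Let $\nu\ne w_0\mu$. By Lemma 6.2, the submodule $\sum_i\Delta(\mu)_\nu^{i,-h_i(\nu)}$ is spanned by a subset of the MV basis. Rationally it is $\sum_i(\operatorname{im}e_i)_\nu=V(\mu)_\nu$. So the subset is the whole basis. Conclude by Lemma 6.2(3) and induction on $\nu$. ∎

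### 6.4. Integral coefficients

Put $f_i^{[j]}=\epsilon_i^{\lfloor j/2\rfloor}(f_i/\epsilon_i)^j/j!$. Let $\mathcal U^+$ and $\mathcal U^-$ be the $R$-subalgebras of $\mathcal E_{W,\mathbb Q}$ generated by the $e_i^{[j]}$ and by the $f_i^{[j]}$. Let $\mathcal D_W$ be generated by both together with the $1_\nu$. Let $\mathcal O_W\subset R[\widehat G^I]$ consist of the functions that are rationally sums of matrix coefficients of the $V(\mu)$ with $\mu\in W$.

**Lemma 6.7.** *We have $\mathcal D_W=\sum_\nu\mathcal U^-1_\nu\,\mathcal U^+=\sum_\nu\mathcal U^+1_\nu\,\mathcal U^-$, and $\mathcal O_W$ is the dual of $\mathcal D_W$.*

*Proof.* The ordinary divided powers satisfy
$$e_i^{(a)}f_i^{(b)}1_\nu=\sum_t\binom{a-b+h_i(\nu)}{t}f_i^{(b-t)}e_i^{(a-t)}1_\nu.$$
If $\epsilon_i=2$, rewriting this with $e_i^{[a]}$ and $f_i^{[b]}$ multiplies each coefficient by $1$, $2$ or $\frac12$. The factor $\frac12$ occurs only when $a$, $b$ and $t$ are odd, and then the binomial coefficient is even. With Lemma 6.5 and symmetry, this gives both decompositions. In particular, $\mathcal D_W$ is a lattice in $\mathcal E_{W,\mathbb Q}$.

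We claim that a lattice $L$ in a rational representation is stable under $\widehat G^I$ if and only if it is graded and stable under the $e_i^{[j]}$ and $f_i^{[j]}$.

The $I$-fixed part of $\widehat U\cap\widehat M_i$ is $\operatorname{Spec}R[x]$ if $\epsilon_i=1$, and $\operatorname{Spec}R[x,y]/(x^2-2y)$ if $\epsilon_i=2$ [ALRR22, §2.3.2]. In both cases the functions $\epsilon_i^{-\lfloor j/2\rfloor}x^j$ form a basis, and the universal point acts by
$$\exp(xe_i)=\sum_j\epsilon_i^{-\lfloor j/2\rfloor}x^j\,e_i^{[j]}.$$
So stability under this subgroup means stability under the $e_i^{[j]}$. The same holds for the opposite subgroup. This proves "only if".

For the converse, we may extend scalars to $R[\sqrt2]$. The simple reflection $s_i$ then lifts to
$$\exp(\sqrt{\epsilon_i}\,e_i)\exp(-f_i/\sqrt{\epsilon_i})\exp(\sqrt{\epsilon_i}\,e_i),$$
which is a product of points of these subgroups. So $L$ is stable under lifts of the whole relative Weyl group.

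Group the roots of $\widehat G$ by the ray spanned by their image in $X_{\mathbb Q}$. The groups $\widehat U^\pm$ are $I$-equivariantly products of the corresponding subgroups, and each of these is Weyl conjugate to some $\widehat U\cap\widehat M_i$. So the action on $L$ extends to the $I$-fixed part of the big cell. By the Bruhat decomposition, its translates under the relative Weyl group cover $\widehat G^I$. The extensions glue by flatness, which proves the claim.

Applying the claim to the lattice $\mathcal D_W$ gives $\mathcal D_W^\vee\subset\mathcal O_W$. Conversely, each element of $\mathcal O_W$ lies in a finite subcomodule of $R[\widehat G^I]$. This subcomodule is $\mathcal D_W$-stable, so the element pairs integrally with $\mathcal D_W$. ∎

In particular, the Tits lift $\dot w_0\in\widehat G^I(R)$ defines an element of $\mathcal D_W$.

**Proposition 6.8.** *Assume $(*)$. Then $\mathcal E_W=\mathcal D_W$, and $L(A_1\star A_2)=L(A_1)\otimes L(A_2)$ for all pure $A_1,A_2$.*

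*Proof.* We enlarge $W$ tacitly when forming tensor products. On a tensor product,
$$e_i^{[j]}(x\otimes y)=x\otimes e_i^{[j]}y+\sum_{a\ge1}r_a\,e_i^{[a]}x\otimes e_i^{[j-a]}y,\qquad r_a\in\{1,\epsilon_i\}.$$
By Corollary 6.6(2) and induction on the weight of $y$, we get
$$\mathcal U^+(L\otimes v_\mu^-)=L\otimes\Delta(\mu)\quad\text{for every }\mathcal U^+\text{-stable lattice }L.\tag{6.4}$$

*Step 1: $L(A\star J_\mu)=L(A)\otimes\Delta(\mu)$.* The left side is $\mathcal U^+$-stable. So this follows from (6.4) and parts (3) and (2) of Proposition 6.4.

*Step 2: $\mathcal E_W\subset\mathcal D_W$.* By Lemma 6.7, $\Delta(\lambda)=\mathcal U^+v_\lambda^-$ is $\mathcal D_W$-stable. Applying $\dot w_0$ shows that $\Delta(\lambda)=\mathcal D_Wv_\lambda=\mathcal U^-v_\lambda$. As the $f_i$ kill $v_\mu^-$, equation (6.4) gives
$$\Delta(\lambda)\otimes\Delta(\mu)=\mathcal U^+\mathcal U^-(v_\lambda\otimes v_\mu^-).$$

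Fix $\nu$, choose $\mu$ very dominant, and put $\lambda=\nu-w_0\mu$. As a module over the Lie algebra generated by the $e_i$, the space $V(\mu)$ is generated by $v_\mu^-$, with the only relations that a large power of each $e_i$ kills it. So there is a map $V(\mu)\to\mathcal E_{W,\mathbb Q}1_\nu$ that commutes with the $e_i$ and sends $v_\mu^-$ to $1_\nu$. It is a highest weight vector of weight $\lambda$ in the space of linear maps. It therefore defines a map of representations
$$\varphi\colon V(\lambda)\otimes V(\mu)\to\mathcal E_{W,\mathbb Q}1_\nu,\qquad v_\lambda\otimes v_\mu^-\mapsto1_\nu.$$
The image of $\Delta(\lambda)\otimes\Delta(\mu)$ is $\mathcal D_W1_\nu$. By Step 1 this image is $\mathcal E_W$-stable, so it contains $\mathcal E_W1_\nu$.

*Step 3: $\mathcal D_W\subset\mathcal E_W$.* List $W$ as $\lambda_1,\lambda_2,\dots$, with larger elements first. Let $\mathcal J_r\subset\mathcal D_W$ be the two-sided ideal generated by $1_{\lambda_1},\dots,1_{\lambda_r}$. It also contains the idempotents of all Weyl conjugates of these weights, so the last ideal is $\mathcal D_W$. We show by induction that $\mathcal J_r\subset\mathcal E_W$.

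Put $\lambda=\lambda_r$ and $\mathcal D=\mathcal D_W/\mathcal J_{r-1}$. In $\mathcal D$, we have $1_\nu=0$ if $\nu>\lambda$ or $\nu<w_0\lambda$. By Lemma 6.7,
$$1_\lambda\mathcal D=1_\lambda\,\mathcal U^+,\qquad\mathcal D1_{w_0\lambda}=\mathcal U^+1_{w_0\lambda},\qquad1_\lambda\mathcal D1_\lambda=R1_\lambda.$$
Hence $1_{w_0\lambda}\mathcal D1_\lambda=R\dot w_01_\lambda$, and $\mathcal D1_\lambda\mathcal D=\mathcal U^+\dot w_01_\lambda\,\mathcal U^+$.

Since $v_\lambda$ generates $\Delta(\lambda)$ over $\mathcal E_W$, some $x\in1_{w_0\lambda}\mathcal E_W1_\lambda$ sends $v_\lambda$ to $v_\lambda^-$. By Step 2, $x$ lies in $\mathcal D_W$, so it maps to a multiple of $\dot w_01_\lambda$ in $\mathcal D$. The multiple is a unit, because $\mathcal J_{r-1}$ kills $\Delta(\lambda)$. Thus
$$\mathcal J_r\subset\mathcal J_{r-1}+\mathcal U^+x\,\mathcal U^+\subset\mathcal E_W.$$

*Step 4.* By Steps 2 and 3, the map $\varphi$ makes $P_\nu$ a quotient of a twist of $J_\lambda\star J_\mu$. So every pure $A_2$ is a quotient of a finite sum of such objects. For these, the claim on lattices is Step 1 applied twice. It passes to quotients because $\star$ is right exact. ∎

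### 6.5. Proof of Theorem 1.1

Take $R=\Lambda$ if $\Lambda$ has characteristic 0, and $R=\mathbb Z_{(\ell)}$ if $\Lambda=\mathbb F_\ell$. Then $(*)$ holds. In the second case, both categories in the theorem consist of the objects killed by $\ell$ in their $R$-linear versions. So it suffices to treat $R$.

Let $W$ be Galois stable. Lemma 6.7 and Proposition 6.8 give an isomorphism of algebras $\mathcal E_W\cong\mathcal O_W^\vee$. It respects the gradings, since $e_i$ has twist $-1$ on both sides. It is Galois-equivariant: $\mathcal L$ is defined over $k$ and $\delta_i$ is constant on Galois orbits, so on both sides the Galois group permutes the $1_\nu$, $e_i$ and $f_i$ through its action on the root datum.

By (2.1), $T_W\cong\iota(\mathcal O_W)^\vee$ over $k$. Proposition 5.1 now identifies $\mathrm{Sat}_W$ with the comodules under $\iota(\mathcal O_W)$, compatibly as $W$ grows.

We now drop the condition of bounded support. An object of the Satake category is the filtered union of its largest subobjects supported on the $\mathrm{Gr}_W$. Likewise, $R[\widehat G^I]=\bigcup\mathcal O_W$ with flat quotients. So a comodule $N$ is the filtered union of the $\iota(\mathcal O_W)$-comodules $\ker(N\to N\otimes\iota(R[\widehat G^I]/\mathcal O_W))$. Passing to these unions gives the equivalence.

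It remains to make it monoidal. Propositions 6.4 and 6.8, together with (2.1), give an isomorphism $\omega(P_W\star P_W)\cong T_W\otimes T_W$ of comodules over $k$. By naturality, it is right $T_W\otimes T_W$-linear. Convolution is right exact and $\mathcal M$-bilinear. So for $A_1,A_2\in\mathrm{Sat}_W$,
$$\omega(A_1\star A_2)=\omega(P_W\star P_W)\otimes_{T_W\otimes T_W}(\omega A_1\otimes\omega A_2)\cong\omega A_1\otimes\omega A_2.$$
Associativity, unitality and independence of $W$ reduce in the same way to the objects $P_W$, where they hold by Proposition 6.4. These isomorphisms extend to filtered unions. The construction depends on no choice beyond $S\subset B$. ∎

## 7. The exceptional parahorics

We prove Theorem 1.2. Take $R=\mathbb Z[\frac1p]$. An equivalence over $R$ restricts to the objects killed by 2, so it suffices to treat $\Lambda=\mathbb F_2$. Let $\mathrm{IC}_\lambda$ be the simple quotient of $J_\lambda/2$.

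Let $\mathcal G$ be exceptional at $a_i$, and put $M=M_i$. Choose $\eta\in X^+$ with $h_i(\eta)=0$ such that $\lambda=\eta+\alpha_i$ is dominant. The Schubert variety of $\lambda$ in $\mathrm{Gr}_M$ is the surface $X_2=U_2\sqcup\{t^\eta\}$.

In Lemma 6.1 we have $d_1=\frac12$ and $d_2=2$. So a generator of $H^2(X_2)$ restricts to **4** times a generator of $H^2(U_2)$. Modulo 2 the restriction vanishes, and hence $H^2_{\{t^\eta\}}(X_2,\mathbb F_2)\ne0$. This gives an embedding of the skyscraper sheaf at $t^\eta$,
$$J^M_\eta/2\hookrightarrow J^M_\lambda/2=\mathbb F_2[2],\tag{7.1}$$
whose cokernel has only the weights $\eta\pm\alpha_i$.

This agrees with the known geometry for $\mathrm{PU}_3$. In the exceptional case, $X_2$ is the cone over a rational normal quartic, which is the special fiber of the local model of [Pap]. For the other parahoric it is $\mathbb P^2$; compare [HR20].

*Proof of Theorem 1.2(2).* Here $M=G$ and $X=\mathbb Z$. By Lemma 4.3, the character $\sum_\nu\dim\omega_\nu(A)\,x^\nu$ is multiplicative. The objects $J_n/2$ have characters $x^{-n}+\dots+x^n$, and they form a basis of the Grothendieck ring of finite length objects. This ring is therefore $\mathbb Z[u]$, with $u=x+x^{-1}$, and $[\mathrm{IC}_n]$ is monic of degree $n$.

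By (7.1), $[\mathrm{IC}_1]=u$. As $u^2$ has no term $x^{\pm1}$, the object $\mathrm{IC}_1$ is not a composition factor of $\mathrm{IC}_1\star\mathrm{IC}_1$.

Now let $V$ be the standard representation of $\widehat G^I=\mathrm{SL}_3^{\mathbb Z/2}$ over $\mathbb F_2$. Its weights are $-1,0,1$. The operators $e^{[1]}$ and $f^{[1]}$ act by regular nilpotent matrices, so $V$ is simple. It is self-dual, so $V\otimes V$ surjects onto $\bigwedge^2V\cong V$.

Under a monoidal equivalence, $V$ corresponds to some $\mathrm{IC}_n$. The character on the dual side then gives a ring map $\mathbb Z[u]\to\mathbb Z[x^{\pm1}]$ that sends a monic polynomial of degree $n$ to $x+1+x^{-1}$. Comparing top exponents forces $n=1$. This contradicts the previous paragraph. ∎

*Proof of Theorem 1.2(1).* On the dual side, $[e_i^{[1]},f_i^{[1]}]=h_i/2$ acts as 1 in weight $\lambda$. So every representation over $\mathbb F_2$ with weight $\lambda$ also has weight $\lambda+\alpha_i$ or $\eta$. The object $\mathrm{IC}_\lambda$ has weight $\lambda$ but not $\lambda+\alpha_i$. It remains to show that $\omega_\eta(\mathrm{IC}_\lambda)=0$.

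Write $\mathrm{CT}$ for the part of $\mathrm{CT}_{P_i}$ on the component of $\lambda$. The highest vector gives a map from a twist of $J^M_\lambda$ to $\mathrm{CT}(J_\lambda)$, with cokernel supported at $t^\eta$. For $j\ne i$, the element $\eta+\alpha_j$ is not a weight of $\Delta(\lambda)$. So Proposition 6.3 and Lemma 6.2(2) give $\Delta(\lambda)_\eta=\Delta(\lambda)_\eta^{i,0}$, and the cokernel vanishes. Thus $\mathrm{CT}(\mathrm{IC}_\lambda)$ is a quotient of $J^M_\lambda/2$.

By (7.1), it now suffices to show that $\mathrm{Hom}(J^M_\eta/2,\mathrm{CT}(\mathrm{IC}_\lambda))=0$. By Braden's theorem, this group is $H_Y^{|\eta|}(\mathrm{IC}_\lambda)$, where $Y=(q^-)^{-1}(t^\eta)\cap\mathrm{Gr}_{\le\lambda}$.

A point $y\in Y$ lies in $\mathcal S^-_\eta$, and in some $\mathcal S_\nu$ with $\eta\le\nu\le\lambda$. So both limits of $y$ under the cocharacter defining $P_i$ lie in the same component of $\mathrm{Gr}_M$. By projectivity, $y$ is fixed, so $Y=\{t^\eta\}$. Finally, the costalk of $\mathrm{IC}_\lambda$ at $t^\eta$ lies in degrees $>|\eta|$. ∎
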